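\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=145mm,height=225mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pd}{\mathcal P^{\dagger}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Catcc}{\mathsf{Cat}_{\mathsf{cc}}}
\newcommand{\si}{_{\mathsf{si}}}
\newcommand{\co}{^{\mathsf{co}}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\dist}{\nrightarrow}
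\newcommand{\mem}{{\in}}
\newcommand{\own}{{\ni}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}

\title{On quantal toposes, and the internal logic\\ of ordered sheaves on a quantaloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heymans and Stubbe left open the problem of describing the internal logic of the category $\Ord(\Q)$ of ordered sheaves on a small quantaloid $\Q$. We answer it with a non-commutative counterpart of the notion of elementary topos. A \emph{quantal topos} is a locally ordered category with finite limits in which every object has a free sup-lattice and a free inf-lattice, ``lattice'' meaning injective object. From these elementary axioms we construct distributors, the connectives and quantifiers of a higher-order Lambek calculus, and finite colimits. Quantal toposes are precisely the syntactic categories of theories in this calculus. Those with small products and a generating set are precisely the categories of Cauchy complete quantaloid-enriched categories, and one further condition singles out the categories $\Ord(\Q)$. The first-order fragment of the calculus is complete for ordered sheaves on quantales, and it is decidable, by a reduction to word equations. The higher-order laws of ordered sheaves, on the other hand, are not recursively enumerable.
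\end{abstract}

\section{Introduction}

\subsection*{Sheaves on a quantale, and their logic}

Three facts make up the logic of sheaves on a locale. The sheaves form an elementary topos, so that connectives and quantifiers are determined by the category itself. Elementary toposes are the same thing as theories in intuitionistic higher-order logic [Lambek and Scott, 1986]. And sheaves on locales provide enough models for the first-order part of that logic.

Stubbe [2005b] defined the category $\Ord(\Q)$ of ordered sheaves on a quantale, or on any small quantaloid $\Q$, as a setting for non-commutative logic. Heymans and Stubbe [2009] described it in terms of $\Q$-modules, and recorded its internal logic as an open problem. The methods of topos theory do not apply as they stand. Subobjects are too crude to serve as predicates: on a metric space, a predicate should take real values. Moreover the multiplication of $\Q$ is neither commutative nor idempotent, so hypotheses can be neither permuted nor repeated.

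In this paper we establish counterparts of all three facts.

\subsection*{Quantal toposes}

Our starting point is the free-cocompletion biadjunction between $\Ord(\Q)$ and $\Q$-modules, around which [Heymans and Stubbe, 2009] is built. It turns out that this biadjunction can be described without mentioning $\Q$, and that together with its dual it determines the whole logic. We call a locally ordered category a \emph{quantal topos} if
\begin{quote}
it has finite limits, and every object embeds in an injective object that is free with respect to left adjoints, and in one that is free with respect to right adjoints
\end{quote}
(Definition \ref{qt}). This is a first-order condition on objects, morphisms and their order. No truth values, tensor product or class of relations is given in advance. We prove the following.
\begin{enumerate}
\item A quantal topos is the category of left adjoints in a canonical bicategory of distributors, with residuation, products, subtypes and power objects. Every such bicategory arises in this way (Theorem \ref{main}).
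\item A quantal topos has finite colimits, and its slices are quantal toposes (Theorems \ref{pare} and \ref{slice}).
\item The quantal toposes with small products and a generating set are the categories $\Catcc(\Q)$ of Cauchy complete $\Q$-categories. The categories $\Ord(\Q)$ are those in which the generators can be chosen so that their idempotent distributors split (Theorem \ref{giraud}).
\end{enumerate}
The partial orders in any elementary topos form a quantal topos. So do the compact generalised metric spaces of diameter at most $1$.

The theory of presheaves in a 2-category usually starts from additional structure: a Yoneda structure [Street and Walters, 1978], an equipment [Wood, 1982] or a KZ-doctrine [Kock, 1995]. The passages between these are studied in [Bunge and Funk, 1999; Walker, 2018; Di Liberti and Loregian, 2019; Arkor and McDermott, 2026], and the link between KZ-doctrines and injectivity is in [Escard\'o, 1998]. Bicategories of distributors are axiomatised in [Carboni \emph{et al.}, 1987], and [Carboni \emph{et al.}, 1994] recovers them from exactness axioms on colimits. The last step in our proof of (iii) is the collage argument of those two papers. What we add is that the KZ property, the distributors, the colimits and their exactness all \emph{follow} from the two freeness conditions. The models for (i) and (ii) are the power allegories of [Freyd and Scedrov, 1990] and the theorem of [Par\'e, 1974].

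\subsection*{Completeness and decidability}

The internal language is a higher-order predicate version of the calculus of [Lambek, 1958]. A formula has two free variables, one contravariant and one covariant. Equality is replaced by order, and there are two power types. We prove the following.
\begin{enumerate}\setcounter{enumi}{3}
\item A finite list of rule schemes is sound and complete for quantal toposes, and every small quantal topos is the syntactic category of a theory (Theorem \ref{language}).
\item A first-order sequent follows from a first-order theory if and only if it holds in all models in ordered sheaves on quantales (Theorem \ref{complete}).
\item It is decidable whether a first-order sequent holds in every $\Ord(\Q)$ (Theorem \ref{decide}).
\item The higher-order sequents that hold in every $\Ord(\Q)$ are not recursively enumerable (Theorem \ref{notre}).
\end{enumerate}
By (vii), no effective calculus can extend (v) to the whole language.

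The two-variable syntax is that of New and Licata [2023]. Their type theory is proof-relevant, has presheaf types over ``small'' types only, and is complete for virtual equipments, in which the distributors are part of the data. Cartesian logics of ordered objects are developed in [Laretto \emph{et al.}, 2025; Marqu\`es and Reggio, 2025]. A monoidal version of elementary toposes is the stated aim of [Ten\'orio \emph{et al.}, 2022], who use a different notion of sheaf.

\subsection*{Overview of contents}

Section \ref{prelim} fixes notation. Section \ref{power} isolates the properties of distributors that the logic needs, and Section \ref{topos} shows that they are equivalent to the axioms of a quantal topos. Section \ref{colim} treats colimits, slices and the characterisation of $\Ord(\Q)$. Examples are in Section \ref{examples}. The second part of the paper is syntactic: Section \ref{lang} contains the language and its completeness theorems, and Section \ref{dec} the decision procedure.

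\subsection*{Further work}

Between first-order and higher-order logic lies the fragment with products and subtypes but no power types. Our rules for it are complete for the categories $\Catcc(\Q)$. The smaller class of categories $\Ord(\Q)$ satisfies at least one more law (Example \ref{extra}), and we do not know an axiomatisation for that class. Nor do we know whether (vi) survives the addition of product types.

\section{Preliminaries}\label{prelim}

\subsection*{Locally ordered categories}

The hom-sets of a \emph{locally ordered category} $\K$ are partially ordered sets, and limits are meant in the enriched sense. We write $\K\op$ for the result of reversing the arrows and $\K\co$ for the result of reversing the order. The \emph{inserter} of $f,g\colon A\to B$ is the universal $m\colon S\to A$ with $fm\le gm$. Having finite limits means having finite products and inserters.

An \emph{embedding} is a morphism which is the inserter of some pair. Embeddings reflect the order of morphisms into their domain, and a product of embeddings is an embedding. An object $X$ is \emph{injective} if every morphism $S\to X$ extends along every embedding $S\to A$. Products and retracts of injectives are injective. The categories $\K$ and $\K\co$ have the same embeddings and the same injectives.

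A \emph{map} in a locally ordered category $\D$ is an arrow $f$ with a right adjoint $f^*$. The maps form a category $\Map(\D)$, and $f\le g$ if and only if $g^*\le f^*$. The \emph{lifting} $[\Phi,\Psi]$ is the largest $\Theta$ with $\Phi\Theta\le\Psi$. The \emph{extension} $\{\Phi,\Psi\}$ is the largest $\Theta$ with $\Theta\Phi\le\Psi$. For maps $f,g$ we have
\begin{equation}\label{rules}
f\Theta g^*\le\Phi\iff\Theta\le f^*\Phi g,\qquad [\Phi f,\Psi g]=f^*[\Phi,\Psi]g .
\end{equation}
In particular $f^*(-)g$ preserves meets.

\begin{lemma}\label{factor}
Let $e$ and $t$ be maps with $e^*e=1$. Then $t=es$ for some map $s$ if and only if $t\le ee^*t$.
\end{lemma}
\begin{proof}
Necessity is clear. If $t\le ee^*t$ then $t=ee^*t$. The arrow $s=e^*t$ is left adjoint to $t^*e$, because $t^*ee^*t=t^*t\ge1$ and $e^*tt^*e\le e^*e=1$.
\end{proof}

\subsection*{Ordered sheaves on a quantaloid}

A \emph{quantaloid} is a category enriched in sup-lattices, and a \emph{quantale} is a quantaloid with one object. For categories enriched in a small quantaloid $\Q$ we follow [Stubbe, 2005a], and we identify isomorphic functors. A distributor $\Phi\colon B\dist A$ has elements $\Phi(a,b)$, and distributors form a quantaloid $\Dist(\Q)$. It contains $\Q$ as the full subquantaloid on the one-object categories $*_X$.

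Every functor represents a map in $\Dist(\Q)$. A $\Q$-category is \emph{Cauchy complete} if every map into it is represented by a functor. Each $\Q$-category is isomorphic in $\Dist(\Q)$ to a Cauchy complete one, so
\[\Catcc(\Q)\simeq\Map(\Dist(\Q)).\]
With $\Q\si$ the split-idempotent completion of $\Q$, the category of \emph{ordered sheaves} on $\Q$ is $\Ord(\Q)=\Catcc(\Q\si)$.

\section{Power bicategories}\label{power}

We first list the structure in which the logic will be interpreted. Arrows of $\D$ are written $\dist$, and maps $\to$.

\begin{definition}\label{pb}
A \emph{power bicategory} is a locally ordered category $\D$ with the following properties.
\begin{itemize}
\item[\rm(B1)] Each hom has finite meets and joins, and all liftings and extensions exist.
\item[\rm(B2)] For each finite family $(A_i)$ there are maps $\pi_i\colon\prod_jA_j\to A_i$ with $\bigwedge_i\pi_i^*\pi_i=1$, such that every family of maps $f_i\colon X\to A_i$ has the form $(\pi_ih)$ for a map $h$.
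\item[\rm(B3)] For each $\theta\colon A\dist A$ there is a map $m\colon\{A\mid\theta\}\to A$ with $m^*m=1$ and $m\le\theta m$, such that every map $t$ with $t\le\theta t$ has the form $ms$ for a map $s$.
\item[\rm(B4)] For each $A$ there are arrows $\mem_A\colon\PP A\dist A$ and $\own_A\colon A\dist\Pd A$ with $[\mem,\mem]=1$ and $\{\own,\own\}=1$. Every $\Phi\colon B\dist A$ equals $\mem_Ap$ for some map $p\colon B\to\PP A$, and equals $q^*\own_B$ for some map $q\colon A\to\Pd B$.
\end{itemize}
\end{definition}

By (B1), composition preserves finite joins. In (B2) it suffices to treat empty and binary families. The definition is self-dual: $\D\op$ is again a power bicategory, and $\Map(\D\op)\cong\Map(\D)\co$.

The maps $h$, $s$, $p$ are unique, since \eqref{rules} gives
\begin{equation}\label{unique}
h=\bigwedge_i\pi_i^*f_i,\quad h^*=\bigwedge_if_i^*\pi_i,\quad s=m^*t,\quad p=[\mem,\Phi],\quad p^*=[\Phi,\mem].
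\end{equation}
We call $p$ the \emph{name} of $\Phi$ and write $p=\name\Phi$. Naming is an order isomorphism, and $\name\Phi^*\name\Psi=[\Phi,\Psi]$.

\begin{proposition}\label{distQ}
For a small quantaloid $\Q$, $\Dist(\Q)$ is a power bicategory, and {\rm(B2)} holds for all small families.
\end{proposition}
\begin{proof}
Every quantaloid satisfies (B1). In (B2) and (B3) we may take the given categories to be Cauchy complete, so that maps into them are functors. The objects of $\prod A_i$ of type $X$ are the families of objects of type $X$, and its hom-arrows are the meets of the componentwise ones. The category $\{A\mid\theta\}$ is the full subcategory on those $a$ with $1\le\theta(a,a)$. The required properties are immediate.

For (B4), let $\PP A$ consist of the distributors $\phi\colon *_X\dist A$, with $\PP A(\phi',\phi)=[\phi',\phi]$ and $\mem(a,\phi)=\phi(a)$. Let $\Pd A$ consist of the distributors $\psi\colon A\dist *_X$, with $\Pd A(\psi',\psi)=\{\psi,\psi'\}$ and $\own(\psi,a)=\psi(a)$. Then $[\mem,\mem]=1$ and $\{\own,\own\}=1$ by the choice of hom-arrows. Take $p(b)=\Phi(-,b)$ and $q(a)=\Phi(a,-)$.
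\end{proof}

\section{Quantal toposes}\label{topos}

\subsection*{Free lattices}

\begin{definition}\label{qt}
Let $\K$ be a locally ordered category. A \emph{free sup-lattice} on an object $A$ is an embedding $y\colon A\to\PP A$ into an injective object with the following property: for every injective $X$, composition with $y$ is an isomorphism from the ordered set of left adjoints $\PP A\to X$ onto $\K(A,X)$. A \emph{free inf-lattice} $y^\dagger\colon A\to\Pd A$ is a free sup-lattice in $\K\co$.

We call $\K$ a \emph{quantal topos} if it has finite limits and every object has a free sup-lattice and a free inf-lattice.
\end{definition}

Fix a quantal topos $\K$. For $h\colon A\to X$ with $X$ injective, let $\hat h\colon\PP A\to X$ be the left adjoint with $\hat hy=h$, and let $h^\sharp$ be its right adjoint. By uniqueness $\hat y=1$, and $\widehat{gh}=g\hat h$ whenever $g$ is a left adjoint between injectives.

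The definition compares $\hat h$ only with other left adjoints. The first point to establish is that it can be compared with arbitrary morphisms.

\begin{lemma}\label{kz}
Let $X$ be injective.
\begin{enumerate}
\item Each $\K(B,X)$ has finite meets and joins, preserved by precomposition. If $\K$ has small products, the same holds for small meets and joins.
\item If $h\colon A\to X$ and $g\colon\PP A\to X$ satisfy $h\le gy$, then $\hat h\le g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\varepsilon=\widehat{1_X}\colon\PP X\to X$, so that $\varepsilon y=1$. The terminal object is injective, so the morphism from $\PP X$ to it has a right adjoint $t$. Then $\top=\varepsilon t$ is right adjoint to the morphism from $X$ to the terminal object. Consequently every projection from a product of injectives has a right adjoint, obtained by putting $\top$ in the other coordinates.

Let $\Delta\colon X\to X^I$ be the diagonal. Since $\pi_i$ is a left adjoint, $\pi_i\hat\Delta=\varepsilon$, and so $\hat\Delta=\Delta\varepsilon$. For $\mu=\varepsilon\Delta^\sharp$ we get
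\[\Delta\mu=\hat\Delta\Delta^\sharp\le1,\qquad \mu\Delta=\varepsilon\Delta^\sharp\hat\Delta y\ge\varepsilon y=1 .\]
Thus $\Delta\dashv\mu$, which provides $I$-indexed meets. Joins are meets in $\K\co$.

(ii) Let $k\colon W\to\PP A\times X$ be the inserter of $\pi_2$ and $g\pi_1$. The morphism $(\pi_1,\pi_2\wedge g\pi_1)$ factors as $kr$. We have $rk=1$ and $kr\le1$, so $W$ is injective and $k$ is a left adjoint. By hypothesis $(y,h)=kw$ for some $w\colon A\to W$. Now $\pi_1k\hat w$ and $\pi_2k\hat w$ are left adjoints extending $y$ and $h$, so they equal $1$ and $\hat h$. The inequality $\pi_2k\le g\pi_1k$ therefore gives $\hat h\le g$.
\end{proof}

\subsection*{Distributors}

A \emph{distributor} $\Phi\colon B\dist A$ in $\K$ is a morphism $B\to\PP A$. Distributors form a locally ordered category $\Dist(\K)$, with composition $\Phi\otimes\Psi=\hat\Phi\Psi$ and identities $y$. It has liftings, namely $[\Phi,\Psi]=\Phi^\sharp\Psi$. Until the end of Proposition \ref{KtoD}, juxtaposition means composition in $\K$.

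For $f\colon A\to B$ put $f_*=yf$ and $f^*=[f_*,1]$. Then $\Phi\otimes f_*=\Phi f$. The assignment $f\mapsto f_*$ is a functor that preserves and reflects order. Moreover $f_*\dashv f^*$, because $f_*\otimes f^*\le1$ and $f^*\otimes f_*=(f_*)^\sharp yf=[f_*,f_*]\ge1$.

\begin{lemma}\label{kan}
For $f\colon A\to B$ and $h\colon A\to X$ with $X$ injective, $\hat hf^*$ is the least $k\colon B\to X$ with $h\le kf$. In particular, $f^*$ is the least $k$ with $y\le kf$.
\end{lemma}
\begin{proof}
We have $h=\hat hy\le\hat h(f^*\otimes f_*)=\hat hf^*f$. If $h\le kf=\hat kf_*$, then $\hat h\le\hat k\widehat{f_*}$. Hence $\hat hf^*\le\hat k(f_*\otimes f^*)\le\hat ky=k$.
\end{proof}

By Lemmas \ref{kan} and \ref{kz}(ii), the distributor $\mem=y^*\colon\PP A\dist A$ is the identity morphism of $\PP A$. For a cospan $f\colon A\to X$, $g\colon B\to X$ write
\[X(f,g)=f^*\otimes g_*=f^*g\colon B\dist A .\]
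Every distributor comes from a cospan, since $\Phi=\PP A(y,\Phi)$. The next lemma describes the order of distributors without reference to $\PP$. This is what will tie $\PP$ to $\Pd$.

\begin{lemma}\label{cospan}
We have $X(f,g)\le X'(f',g')$ if and only if, for every $u\colon X'\to Z$ with $Z$ injective, there is $v\colon X\to Z$ with $uf'\le vf$ and $vg\le ug'$.
\end{lemma}
\begin{proof}
Assume the inequality, and put $h=uf'$ and $v=\hat hf^*$. Lemma \ref{kan} gives $h\le vf$ and $\hat hf'^*\le u$. So $vg=\hat hf^*g\le\hat hf'^*g'\le ug'$.

Conversely, take $u=f'^*\colon X'\to\PP A$. Then $y\le uf'\le vf$, whence $f^*\le v$. So $f^*g\le vg\le ug'=f'^*g'$.
\end{proof}

\begin{proposition}\label{KtoD}
$\Dist(\K)$ is a power bicategory, and $f\mapsto f_*$ is an isomorphism $\K\cong\Map(\Dist(\K))$. If $\K$ has small products, then $\Dist(\K)$ is a quantaloid and {\rm(B2)} holds for small families.
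\end{proposition}
\begin{proof}
\emph{Presheaves.} If $p\colon B\to\PP A$ is the distributor $\Phi$, then $\Phi=\mem\otimes p_*$. Let $\varepsilon\colon\PP\PP A\to\PP A$ be the left adjoint extending the identity. Lemma \ref{kz}(ii), applied to $y\le(y\varepsilon)y$, gives $1\le y\varepsilon$. Thus $\varepsilon\dashv y$, and $[\mem,\mem]=y$ is the identity distributor of $\PP A$.

\emph{Copresheaves.} The quantal topos $\K\co$ has its own distributors. Those from $A$ to $B$ are the morphisms $q\colon A\to\Pd B$, with the reverse order, and $q$ comes from the cospan $(y^\dagger,q)$. The condition in Lemma \ref{cospan} is unchanged if we reverse the order and interchange the legs of both cospans. So $X(f,g)\le X'(f',g')$ holds in $\K$ exactly when $X(g,f)\le X'(g',f')$ holds in $\K\co$. On both sides all distributors come from cospans. Hence, with $\own=(y^\dagger)_*$,
\[q\mapsto\Pd B(q,y^\dagger)=q^*\otimes\own\]
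is an order anti-isomorphism from $\K(A,\Pd B)$ to the distributors $B\dist A$.

Suppose that $\Theta\otimes\own\le\own$. Write $\Theta=X(f,g)$ and $g_*\otimes\own=q^*\otimes\own$. Then
\[(qf)^*\otimes\own=\Theta\otimes\own\le\own,\qquad (qg)^*\otimes\own=g^*\otimes g_*\otimes\own\ge\own .\]
So $qf\ge1\ge qg$, and $\Theta\le(qf)^*\otimes(qg)_*\le1$. This proves $\{\own,\own\}=1$.

All extensions now exist. Indeed, $\Theta\otimes q^*\otimes\own\le r^*\otimes\own$ is equivalent to $r_*\otimes\Theta\otimes q^*\le1$, hence to $\Theta\le r^*\otimes q_*$. With Lemma \ref{kz}(i) we have (B1) and (B4). If $\K$ has small products then the homs are complete, and composition preserves joins because it is residuated.

\emph{Maps.} Let $\Phi\colon B\dist A$ have a right adjoint $\Psi$, and write $\Phi=\mem\otimes p_*$. By \eqref{rules}, $y_*=[\mem,1]$. From $\mem\otimes p_*\otimes\Psi\le1$ we get $p_*\otimes\Psi\le y_*$. Hence
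\[p_*\le y_*\otimes\Phi=y_*\otimes y^*\otimes p_*\le p_* .\]
The embedding $y$ is the inserter of some pair $u,v$, and
\[(up)_*=(uy)_*\otimes\Phi\le(vy)_*\otimes\Phi=(vp)_* .\]
So $p$ factors as $yf$, which says that $\Phi=f_*$.

\emph{Subtypes.} If $m\colon S\to A$ is an embedding, then $y_S=km$ for some $k$. Lemma \ref{kan} gives $m^*\le k$, so $m^*\otimes m_*=1$. Given $\theta\colon A\dist A$, let $m$ be the inserter of $y,\theta\colon A\to\PP A$. A morphism $t$ factors through $m$ exactly when $t_*\le\theta\otimes t_*$. This proves (B3).

\emph{Products.} Take the product $\prod A_i$ in $\K$. Only $\bigwedge_iA_i(\pi_i,\pi_i)\le1$ needs proof. Suppose that $X(f,g)\le A_i(\pi_i,\pi_i)$ for all $i$. Lemma \ref{cospan} provides $v_i\colon X\to\PP A_i$ with $y\pi_i\le v_if$ and $v_ig\le y\pi_i$. Put $v=(v_i)$, and let $n\colon\prod A_i\to\prod\PP A_i$ be the product of the embeddings $y$. Then $n\le vf$ and $vg\le n$, so
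\[X(f,g)\le(vf)^*\otimes(vg)_*\le n^*\otimes n_*=1.\qedhere\]
\end{proof}

\begin{proposition}\label{DtoK}
If $\D$ is a power bicategory, then $\Map(\D)$ is a quantal topos, and $\Dist(\Map(\D))\cong\D$.
\end{proposition}
\begin{proof}
By (B2) and \eqref{unique}, $\Map(\D)$ has finite products. The inserter of $f,g\colon A\to B$ is $\{A\mid f^*g\}$. So every embedding $e$ satisfies $e^*e=1$. Conversely, by Lemma \ref{factor}, a map $e$ with $e^*e=1$ is the inserter of $\name1$ and $\name{ee^*}$.

Put $y=\name{1_A}$. By \eqref{unique}, $y^*=\mem$, so $y^*y=1$ and $y$ is an embedding. The object $\PP A$ is injective, since $\name{\mem he^*}$ extends $h\colon S\to\PP A$ along the embedding $e$. If $X$ is injective, then $y\colon X\to\PP X$ has a retraction $r$. We have $\mem=ryy^*\le r=\mem yr$, hence $1\le yr$, and so $r\dashv y$.

For $\Phi\colon A\dist B$ put $\PP\Phi=\name{\Phi\mem}\colon\PP A\to\PP B$. It is left adjoint to $\name{[\Phi,\mem]}$: for maps $p,q$, both $(\PP\Phi)p\le q$ and $p\le\name{[\Phi,\mem]}q$ mean $\Phi\mem p\le\mem q$. Also $(\PP\Phi)y=\name\Phi$. So a map $h\colon A\to X$ into an injective is extended by the left adjoint $r(\PP h)$.

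Let $g\colon\PP A\to X$ be a left adjoint in $\Map(\D)$. Then $g^*$ is a map, and it is the name of $y^*g^*=(gy)^*$. For two such left adjoints it follows that $g_1y\le g_2y$ if and only if $g_2^*\le g_1^*$, that is, $g_1\le g_2$. Thus $y$ is a free sup-lattice. Free inf-lattices are obtained from $\D\op$.

Finally, the left adjoint extending $\name\Phi$ is $\PP\Phi$. So $\name\Phi\otimes\name\Psi=\name{\Phi\Psi}$, and naming is the required isomorphism.
\end{proof}

\begin{theorem}\label{main}
The constructions $\Dist$ and $\Map$ are mutually inverse, up to isomorphism, between quantal toposes and power bicategories. In particular, $\Ord(\Q)$ is a quantal topos for every small quantaloid $\Q$, and $\Dist(\Q\si)$ can be reconstructed from the locally ordered category $\Ord(\Q)$ alone.
\end{theorem}
\begin{proof}
Combine Propositions \ref{distQ}, \ref{KtoD} and \ref{DtoK}.
\end{proof}

The proof of Proposition \ref{DtoK} shows that $X$ is injective exactly when $y\colon X\to\PP X$ has a left adjoint retraction. In $\Ord(\Q)$ the injectives are therefore the cocomplete $\Q\si$-categories, that is, the $\Q$-modules [Stubbe, 2007]. From now on we identify $f$ with $f_*$ and compose distributors by juxtaposition.

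\section{Colimits, slices and ordered sheaves}\label{colim}

\subsection*{Colimits and slices}

\begin{lemma}\label{collage}
In a quantal topos, let $(A_i)$ be a finite family of objects, and let $M_{ij}\colon A_j\dist A_i$ satisfy $1\le M_{ii}$ and $M_{ij}M_{jk}\le M_{ik}$. Then there are maps $e_i\colon A_i\to C$ with
\[e_i^*e_j=M_{ij},\qquad\bigvee_ie_ie_i^*=1 .\]
They are universal among families of maps $g_i\colon A_i\to Y$ with $M_{ij}\le g_i^*g_j$. If small products exist, the family may be any small one.
\end{lemma}
\begin{proof}
Let $f_j\colon A_j\to X=\prod_k\PP A_k$ have components $\name{M_{kj}}$. By (B2), $f_i^*f_j=\bigwedge_k[M_{ki},M_{kj}]=M_{ij}$. Put $\theta=\bigvee f_if_i^*$, and let $m\colon C=\{X\mid\theta\}\to X$. Each $f_i$ factors as $me_i$. Then $e_i^*e_j=M_{ij}$, and $1\ge\bigvee e_ie_i^*=m^*\theta m\ge1$.

Given $(g_i)$, put $g=\bigvee g_ie_i^*$ and $g'=\bigvee e_ig_i^*$. Then $g'g\ge\bigvee e_ie_i^*=1$ and $gg'=\bigvee g_iM_{ij}g_j^*\le1$. So $g$ is a map, and $ge_j=\bigvee_ig_iM_{ij}=g_j$. Any map $g$ out of $C$ equals $\bigvee(ge_i)e_i^*$, which gives uniqueness and the order part of the universal property.
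\end{proof}

\begin{lemma}\label{star}
For $\Phi\colon A\dist A$, let $m\colon\{\PP A\mid[\Phi\mem,\mem]\}\to\PP A$, and put
\[\Phi^\star=\{\mem m,\mem m\}.\]
Then $\Phi^\star$ is the least $M\colon A\dist A$ with $1\le M$, $MM\le M$ and $\Phi\le M$.
\end{lemma}
\begin{proof}
A name $\name\Psi$ factors through $m$ exactly when $\Phi\Psi\le\Psi$. In particular $N=\mem m$ satisfies $\Phi N\le N$, so $\{N,N\}$ has the three properties. If $M$ has them too, then $\Phi M\le M$, so $M=Ns$ for a map $s$. Hence $\Phi^\star\le\Phi^\star M\le M$.
\end{proof}

\begin{theorem}\label{pare}
Every quantal topos has finite colimits.
\end{theorem}
\begin{proof}
Finite coproducts come from Lemma \ref{collage} with $M_{ii}=1$ and $M_{ij}=\bot$ for $i\ne j$. For $f,g\colon B\to A$ and $h\colon A\to Y$, the inequality $hf\le hg$ is equivalent to $fg^*\le h^*h$, hence to $(fg^*)^\star\le h^*h$. So Lemma \ref{collage}, applied to the single arrow $(fg^*)^\star$, gives the coinserter.
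\end{proof}

The proof of the next theorem is an elementary version of the description of slices of enriched categories in [Fujii and Lack, 2024].

\begin{theorem}\label{slice}
If $\K$ is a quantal topos, so is each slice $\K/Z$.
\end{theorem}
\begin{proof}
Let $\D_Z$ have as objects the maps $a\colon A\to Z$. Its arrows from $b\colon B\to Z$ to $a$ are the distributors $\Phi\colon B\dist A$ with $\Phi\le a^*b$. A map $f$ satisfies $f\le a^*b$ and $f^*\le b^*a$ exactly when $af=b$. Hence $\Map(\D_Z)=\K/Z$, and it suffices to show that $\D_Z$ is a power bicategory.

Liftings and extensions are those of $\Dist(\K)$, intersected with the top arrow of the relevant hom. For (B2) take $1_Z$ and pullbacks over $Z$, which are embedded in the corresponding products. Subtypes are those of $\K$.

For (B4), let $R\to\PP A\times Z$ be the inserter of $\pi_1$ and $\name{a^*}\pi_2$. Call its components $p$ and $z$, and regard $R$ as an object over $Z$ by means of $z$. Then $\mem p\le a^*z$. The lifting of $\mem p$ through itself in $\D_Z$ is $[\mem p,\mem p]\wedge z^*z=p^*p\wedge z^*z=1$. Each $\Phi\le a^*b$ is the composite of $\mem p$ with $(\name\Phi,b)\colon B\to R$. The other half of (B4) is dual.
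\end{proof}

\subsection*{A characterisation of ordered sheaves}

A set $\G$ of objects \emph{generates} if an embedding $m\colon S\to A$ is invertible whenever all maps from members of $\G$ to $A$ factor through it.

\begin{theorem}\label{giraud}
Let $\K$ be a locally ordered category.
\begin{enumerate}
\item $\K\simeq\Catcc(\Q)$ for some small quantaloid $\Q$ if and only if $\K$ is a quantal topos with small products and a generating set.
\item $\K\simeq\Ord(\Q)$ for some small quantaloid $\Q$ if and only if, in addition, the generating set can be chosen so that every idempotent distributor on one of its members splits.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{distQ} and Theorem \ref{main}, $\Catcc(\Q)$ is a quantal topos with small products. The maps $t\colon *_X\to A$ satisfy $\bigvee tt^*=1$. If they all factor through an embedding $m$, then $mm^*=1$; so the objects $*_X$ generate. When the base is $\Q\si$, idempotents on these objects split.

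Conversely, let $\K$ be a quantal topos with small products and a generating set $\G$. Let $\Q$ be the full subquantaloid of $\Dist(\K)$ on $\G$. For an object $A$, let $NA$ be the $\Q$-category whose objects are the maps $t$ from members of $\G$ to $A$, with hom-arrows $t^*t'$. Every such $t$ factors through $\{A\mid\bigvee tt^*\}$. This subtype is therefore all of $A$, so
\begin{equation}\label{cover}
\bigvee_{t\in NA}tt^*=1_A .
\end{equation}
For $\Phi\colon B\dist A$ put $(N\Phi)(t,u)=t^*\Phi u$. By \eqref{cover}, this defines a functor $N\colon\Dist(\K)\to\Dist(\Q)$. It is an isomorphism on homs, with inverse $F\mapsto\bigvee_{t,u}tF(t,u)u^*$.

A $\Q$-category $\mathbb A$ is a matrix as in Lemma \ref{collage}. That lemma gives an object $C$ and a functor $j\colon\mathbb A\to NC$, $a\mapsto e_a$. Its two equations say that $j^*j=1$ and $jj^*=1$ in $\Dist(\Q)$. Thus $N$ is an equivalence, and passing to maps gives $\K\simeq\Catcc(\Q)$.

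Under the hypothesis of (ii), first add to $\G$ a splitting object for each idempotent on each member. An idempotent on one of the new objects induces an idempotent on an old one, with the same splitting. So idempotents split in $\Q$, whence $\Q\simeq\Q\si$ and $\K\simeq\Ord(\Q)$.
\end{proof}

\section{Examples}\label{examples}

\begin{example}[Elementary toposes]
Let $\E$ be an elementary topos, and let $\D$ consist of its internal partial orders and the order ideals between them [Carboni and Street, 1986]. If $\Phi\dashv\Psi$, then for each $b$ there is a unique $a$ with $\Phi(a,b)\wedge\Psi(b,a)$. So the maps are the monotone morphisms. The constructions of Proposition \ref{distQ} can be carried out in the internal language of $\E$, with $\PP A$ the object of down-sets and $\Pd A$ the object of up-sets, ordered in reverse.

Hence the partial orders in $\E$ form a quantal topos, from which $\E$ is recovered as the subcategory of discrete orders. For $\E=\mathsf{Sh}(X)$ this is the category of skew local homeomorphisms into $X$ of [Heymans and Stubbe, 2009].
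\end{example}

\begin{example}[Compact metric spaces]
Let $Q$ be $[0,1]$ with the reverse order and truncated addition. A $Q$-category is a generalised metric space of diameter at most $1$. Consider those that are totally bounded for the symmetrised distance. They are closed under finite products and subspaces. By the Arzel\`a--Ascoli theorem they are also closed under $\PP$ and $\Pd$, and hence under Cauchy completion. So they span a power bicategory, and the Cauchy complete ones form a quantal topos.

This quantal topos is essentially small and is not a preorder, so it lacks small products and is not of the form $\Ord(\Q)$. The distributors on its terminal object form $Q$, whose multiplication is not idempotent, so it does not come from a topos either. It stands to metric spaces as finite sets stand to sets.
\end{example}

\begin{example}[Complemented predicates]\label{extra}
In $\Ord(\Q)$, let $e,e'\colon A\dist A$ satisfy $e\vee e'=1$ and $ee'=\bot$, so that $ee=e$. We claim that $e\le mm^*$ for $m\colon\{A\mid e\}\to A$.

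Take a map $t\colon *_X\to A$ and put $u=t^*et$. Since $ett^*e't=\bot$, we have $et=ett^*t=etu$. So $u$ is idempotent, and it splits as $u=ip$ with $pi=1$. Then $s=eti$ is left adjoint to $pt^*e$. As $s=es$, it factors through $m$. Hence $et=sp=mm^*et\le mm^*t$, and \eqref{cover} proves the claim.

The claim fails in $\Catcc(Q)$ when $Q$ is the four-element Boolean algebra, $A=*$ and $e$ is an atom: in that case $\{A\mid e\}$ is empty.
\end{example}

\section{The internal language}\label{lang}

\subsection*{Syntax and rules}

\emph{Types} and \emph{formulas} are defined by simultaneous recursion. A formula $\phi\colon B\dist A$ is to be read as $\phi(a,b)$. The types are the sorts of the signature and
\[\mathbf 1,\quad A\times B,\quad\{A\mid\theta\},\quad\PP A,\quad\Pd A .\]
The atomic formulas are the relation symbols, the formulas $f$ and $f^*$ for each function symbol $f$, and $\pi_i$, $\pi_i^*$, $m_\theta$, $m_\theta^*$, $\mem$, $\own$. They are typed as in Definition \ref{pb}. Further formulas are built with $\top$, $\bot$, $\wedge$, $\vee$ and the following.
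\[
\begin{array}{ll}
\text{formula}&\text{reading with variables}\\ \hline
1_A&a\le a'\\
\phi\psi&\exists b\;\big(\phi(a,b)\otimes\psi(b,c)\big)\\
{[\phi,\psi]}&\forall a\;\big(\phi(a,b)\backslash\psi(a,c)\big)\\
\{\phi,\psi\}&\forall c\;\big(\psi(a,c)/\phi(b,c)\big)
\end{array}
\]
Substitution is definable: $f^*\phi g$ reads $\phi(fa,gb)$.

A signature is given in countably many stages, and the symbols of each stage have types written with the symbols of earlier stages. A \emph{sequent} $\phi\vdash\psi$ consists of two parallel formulas. A \emph{theory} is a signature together with a set of sequents. We abbreviate the two sequents $1\vdash t^*t$ and $tt^*\vdash1$ to ``$t$ is a term with adjoint $t^*$''. The rules are as follows.

\begin{itemize}
\item[(R1)] The relation $\vdash$ is a preorder in which $\top,\bot,\wedge,\vee$ are finite meets and joins. Composition is monotone, and is associative and unital up to $\dashv\vdash$. The sequents $\phi\psi\vdash\chi$, $\psi\vdash[\phi,\chi]$ and $\phi\vdash\{\psi,\chi\}$ are interderivable. Each function symbol $f$ is a term with adjoint $f^*$.
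\item[(R2)] $\top\vdash1_{\mathbf1}$, and $\top\colon A\dist\mathbf1$ is a term with adjoint $\top$. Each $\pi_i$ is a term with adjoint $\pi_i^*$, and $\pi_1^*\pi_1\wedge\pi_2^*\pi_2\vdash1$. If $t_1,t_2$ are terms with the same domain, then $h=\pi_1^*t_1\wedge\pi_2^*t_2$ is a term with adjoint $t_1^*\pi_1\wedge t_2^*\pi_2$, and $t_i\vdash\pi_ih$.
\item[(R3)] $m=m_\theta$ is a term with adjoint $m_\theta^*$, and $m^*m\vdash1$ and $m\vdash\theta m$. If $t$ is a term and $t\vdash\theta t$, then $t\vdash mm^*t$.
\item[(R4)] Extensionality: $[\mem,\mem]\vdash1$ and $\{\own,\own\}\vdash1$.\\ Comprehension: $1\vdash[\phi,\mem][\mem,\phi]$ and $1\vdash\{\own,\phi\}\{\phi,\own\}$.
\end{itemize}

An \emph{interpretation} in a quantal topos sends sorts to objects, function symbols to morphisms and relation symbols to distributors. It extends to all types and formulas by means of (B1)--(B4). The choices involved are unique up to isomorphism, and do not affect which sequents hold. A \emph{model} of a theory is an interpretation in which its sequents hold.

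\begin{theorem}\label{language}
A sequent is derivable from a theory $\T$ if and only if it holds in all models of $\T$ in quantal toposes. There is a quantal topos $\K_\T$ with a model in which only the derivable sequents hold. Every small quantal topos is equivalent to some $\K_\T$.
\end{theorem}
\begin{proof}
Soundness follows from Theorem \ref{main}, the formulas \eqref{unique} and their duals.

Let $\D_\T$ have the types as objects and the formulas modulo $\dashv\vdash$ as arrows. Its maps are the terms. Rules (R1) and (R2) give (B1) and (B2). Rule (R3) gives (B3) by Lemma \ref{factor}. For (B4), put $p=[\mem,\phi]$. Comprehension gives $1\le[\phi,\mem]p$, and extensionality gives $p[\phi,\mem]\le[\mem,\mem]\le1$. So $p$ is a map, and
\[\phi\le\phi[\phi,\mem]p\le\mem p\le\phi .\]
The other half is dual. Thus $\K_\T=\Map(\D_\T)$ is a quantal topos, and in it each type and formula can be interpreted by itself.

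Let $\K$ be a small quantal topos. Take a sort for each object. At each further stage, take a relation symbol for each distributor between the interpretations of two types already formed. Let $\T$ consist of all sequents true in $\K$. The interpretation $\D_\T\to\Dist(\K)$ is surjective on objects and an isomorphism on homs. Hence $\K_\T\simeq\K$.
\end{proof}

\subsection*{Models in ordered sheaves}

A theory or sequent is \emph{power-free} if it does not involve $\PP$ or $\Pd$. It is \emph{first-order} if its only types are sorts.

\begin{theorem}\label{complete}
\begin{enumerate}
\item Let $\T$ and $\phi\vdash\psi$ be first-order. The sequent is derivable from $\T$ by {\rm(R1)} if and only if it holds in all models of $\T$ in $\Ord(Q)$, for all quantales $Q$.
\item Let $\T$ and $\phi\vdash\psi$ be power-free. The sequent is derivable from $\T$ by {\rm(R1)--(R3)} if and only if it holds in all models of $\T$ in $\Catcc(\Q)$, for all small quantaloids $\Q$.
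\end{enumerate}
In particular, the full calculus is conservative over both fragments.
\end{theorem}
\begin{proof}
Soundness is part of Theorem \ref{language}. Let $\D$ be the category of types and formulas of the fragment, modulo derivability in the fragment. Define $\Q$ to have the same objects, with the ideals of the lattices $\D(B,A)$ as arrows. The composite of ideals $I$ and $J$ is the down-set of $\{\alpha\beta\mid\alpha\in I,\beta\in J\}$. Since composition in $\D$ preserves finite joins, $\Q$ is a small quantaloid. Taking principal ideals is a functor $\D\to\Q$. It reflects order, and preserves finite meets and joins, liftings and extensions.

(i) Let $Q$ be the quantale of matrices indexed by the objects of $\Q$, with entries in the corresponding homs. Each object $A$ gives an idempotent $e_A\in Q$, the matrix whose only non-zero entry is $1_A$. We have $Q\si(e_B,e_A)\cong\Q(B,A)$. So $\Q$ is a full subquantaloid of $Q\si$, and hence of $\Dist(Q\si)$. The composite $\D\to\Dist(Q\si)$ is a model of $\T$ in $\Ord(Q)$ in which only the derivable sequents hold.

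(ii) We use $\D\to\Q\subseteq\Dist(\Q)$, and must show that it preserves products and subtypes. Suppose that $I\dashv J$ in $\Q$. Choose $\alpha\in I$ and $\beta\in J$ with $1\le\beta\alpha$. Then $\alpha\dashv\beta$, and every $\alpha'\in I$ satisfies $\alpha'\le\alpha'\beta\alpha\le\alpha$. So the maps of $\Q$ are exactly those of $\D$.

Now let $c$ be the comparison map from the image of a product or subtype to the corresponding product or subtype in $\Catcc(\Q)$. The equations in (B2) and (B3) are preserved, so $c^*c=1$ and $c$ is an embedding. By the previous paragraph, every map from a generator $*_X$ factors through $c$. Hence $c$ is invertible.
\end{proof}

By Example \ref{extra}, $\Catcc(\Q)$ cannot be replaced by $\Ord(\Q)$ in (ii). With power types, a much stronger obstruction appears.

\begin{theorem}\label{notre}
Over one sort and countably many relation symbols, the set of sequents that hold in every $\Ord(\Q)$ is not recursively enumerable. The same is true if $\Q$ ranges over quantales only.
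\end{theorem}
\begin{proof}
Buszkowski [2007] proved that the set of inequalities valid in all $*$-continuous action lattices is $\Pi^0_1$-hard. These are the residuated lattices with a least element and an operation $x^\star=\bigvee_{n\ge0}x^n$. The MacNeille completion of a residuated lattice is a quantale, and the inclusion preserves the operations and all existing joins [Galatos \emph{et al.}, 2007, Chapter 3]. So the same inequalities are valid in all quantales.

Translate an inequality into a sequent on the given sort, using relation symbols for variables and the formula of Lemma \ref{star} for $\star$. In $\Ord(\Q)$ the distributors on any object form a quantale, in which that formula denotes $\bigvee\Phi^n$. Conversely, every quantale $Q$ occurs in this way in $\Ord(Q)$. So an inequality is valid in all quantales exactly when its translation holds in every $\Ord(\Q)$, and exactly when it holds for all one-object $\Q$.
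\end{proof}

\section{Deciding first-order logic}\label{dec}

We fix a finite first-order signature, with no axioms. Without function symbols, (R1) is a many-sorted form of the full Lambek calculus, whose decidability is classical. With them, a quantifier may be instantiated by a term of any length. We shall treat these terms as unknowns in word equations. Word equations also arise in equational proof search with unary symbols [Degtyarev \emph{et al.}, 1996].

\subsection*{A cut-free calculus}

In this section $\phi\otimes\psi$ denotes the composite formula, and juxtaposition denotes concatenation. The \emph{atoms} are the relation symbols and the formulas $f$ and $f^*$. A \emph{context} is a composable string of formulas; an empty one carries a sort. A \emph{word} is a context $w=f_1\cdots f_n$ of function symbols, with $n\ge0$, and we put $w^*=f_n^*\cdots f_1^*$.

A \emph{contraction} deletes a factor $ff^*$ from a context, and an \emph{expansion} inserts a factor $f^*f$. Two factors of the form $ff^*$ cannot overlap, so every context has a unique normal form under contraction.

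Consider the following calculus for sequents $\Gamma\Rightarrow\chi$. Its axioms are:
\begin{itemize}
\item $\Gamma\Rightarrow a$, if the normal form of $\Gamma$ is the atom $a$;
\item $\Gamma\Rightarrow1$, if the normal form of $\Gamma$ is empty;
\item $\Gamma\Rightarrow\top$ and $\Gamma\bot\Delta\Rightarrow\chi$.
\end{itemize}
It has the usual left and right rules for $\wedge$ and $\vee$, together with
\[
\frac{\Gamma\Delta\Rightarrow\chi}{\Gamma1\Delta\Rightarrow\chi}\qquad
\frac{\Gamma\phi\psi\Delta\Rightarrow\chi}{\Gamma(\phi\otimes\psi)\Delta\Rightarrow\chi}\qquad
\frac{\phi\Gamma\Rightarrow\psi}{\Gamma\Rightarrow[\phi,\psi]}\qquad
\frac{\Gamma\phi\Rightarrow\psi}{\Gamma\Rightarrow\{\phi,\psi\}}
\]
and three rules that split the context and involve an arbitrary word $w$:
\[
\frac{\Gamma w^*\Rightarrow\phi\qquad w\Delta\Rightarrow\psi}{\Gamma\Delta\Rightarrow\phi\otimes\psi}
\]
\[
\frac{w\Pi\Rightarrow\phi\qquad\Gamma w^*\psi\Delta\Rightarrow\chi}{\Gamma\Pi[\phi,\psi]\Delta\Rightarrow\chi}\qquad
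\frac{\Pi w^*\Rightarrow\phi\qquad\Gamma\psi w\Delta\Rightarrow\chi}{\Gamma\{\phi,\psi\}\Pi\Delta\Rightarrow\chi}
\]
All of these are sound for (R1), the last three because $1\le w^*w$. The treatment of axioms in the next lemma is a case of the switching lemma of [Lambek, 1999].

\begin{lemma}\label{admissible}
Let $\Gamma'$ be obtained from $\Gamma$ by a contraction or an expansion. If $\Gamma'\Rightarrow\chi$ is derivable, so is $\Gamma\Rightarrow\chi$.
\end{lemma}
\begin{proof}
We use induction on the derivation. In the case of a contraction, put the deleted factor back into the premises in which its position occurs. If that position is the splitting point, put it on either side. Axioms remain axioms.

In the case of an expansion, write $\Gamma'=\Gamma_1f^*f\Gamma_2$. Suppose that the last step is a rule. If it keeps the two displayed letters together, delete them from the premises by induction. Otherwise it is a splitting rule that splits exactly between them. Since $f^*w^*=(wf)^*$, the same premises then yield $\Gamma\Rightarrow\chi$, with the word $wf$ in place of $w$.

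The axioms for $\top$ and $\bot$ are unaffected. In the remaining axioms, $\Gamma'$ contracts to a context of length at most $1$, so one of the two displayed letters gets deleted. Suppose that $f^*$ does; the other case is symmetric. Then $\Gamma_1=\Gamma_0fE$, where $E$ contracts to the empty context. Both $\Gamma'$ and $\Gamma=\Gamma_1\Gamma_2$ contract to $\Gamma_0f\Gamma_2$, so they have the same normal form.
\end{proof}

\begin{proposition}\label{cutfree}
A first-order sequent $\phi\vdash\psi$ is derivable by {\rm(R1)} if and only if $\phi\Rightarrow\psi$ is derivable.
\end{proposition}
\begin{proof}
Soundness was noted above. For the converse we use phase semantics, as in [Okada and Terui, 1999].

Call a set of parallel contexts \emph{closed} if it is an intersection of sets of the form $\{\Gamma\mid\Sigma\Gamma\Delta\Rightarrow\chi\text{ is derivable}\}$. Let $c$ be the associated closure operator. By moving factors into $\Sigma$ or $\Delta$ one sees that $c(U)c(V)\subseteq c(UV)$. So the closed sets form a quantaloid, with composition $c(UV)$ and identities $c\{\epsilon\}$, where $\epsilon$ is the empty context. Meets are intersections, and liftings and extensions are those of arbitrary sets of contexts.

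Interpret each atom $a$ by $c\{a\}$. Lemma \ref{admissible} gives $\epsilon\in c\{f^*f\}$ and $ff^*\in c\{\epsilon\}$. Hence all of (R1) is valid. Write $|\phi|$ for the interpretation of $\phi$, and $D(\phi)$ for the closed set of those $\Gamma$ with $\Gamma\Rightarrow\phi$ derivable. We show by induction that
\[\phi\in|\phi|\subseteq D(\phi).\]
For atoms this follows from the axiom $a\Rightarrow a$. For each connective, membership follows from the left rule and inclusion from the right rule, with $w$ empty.

For example, if $\Pi\in|\phi|\subseteq D(\phi)$, the left rule gives $\Pi[\phi,\psi]\in c\{\psi\}\subseteq|\psi|$. Thus $[\phi,\psi]\in|[\phi,\psi]|$. And if $\Gamma\in|[\phi,\psi]|$, then $\phi\Gamma\in|\psi|\subseteq D(\psi)$, so $\Gamma\in D([\phi,\psi])$ by the right rule. The other connectives are treated in the same way.

Finally, if $\phi\vdash\psi$ is derivable, then $\phi\in|\phi|\subseteq|\psi|\subseteq D(\psi)$.
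\end{proof}

\subsection*{Reduction to word equations}

We use the theorem of Makanin [1977] in the form due to Schulz [1992]; see also [Diekert \emph{et al.}, 2005]. It is decidable whether a finite system of equations in a finitely generated free monoid has a solution in which each unknown lies in a prescribed regular language.

\begin{theorem}\label{decide}
It is decidable whether a first-order sequent holds in $\Ord(\Q)$ for every small quantaloid $\Q$ and every interpretation of its symbols.
\end{theorem}
\begin{proof}
By Theorem \ref{complete} and Proposition \ref{cutfree}, we must decide the derivability of $\phi\Rightarrow\psi$.

A \emph{pattern} is a context that may also contain \emph{blocks} $X$ and $X^*$, where $X$ is an unknown ranging over the words between two given sorts. These words form a regular language. We regard the atoms $f$ and $f^*$ as blocks with a prescribed value. A \emph{condition} is a formula built from word equations and regular constraints by means of $\wedge$, $\vee$ and $\exists$. By the cited theorem, it is decidable whether a closed condition is true.

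\emph{Step 1.} For a pattern $\Gamma$ and a context $u$ of length at most $1$, we compute a condition saying that $\Gamma$ has normal form $u$. We use recursion on the number of blocks.

Suppose that $\Gamma$ has two adjacent blocks $XY^*$. If neither word is a suffix of the other, cancelling their longest common suffix leaves a factor $fg^*$ with $f\ne g$. Neither of these letters can ever be deleted, so the normal form is not $u$. There remain two alternatives, for a new unknown $Z$. Either $X=ZY$, and we replace $XY^*$ by $Z$; or $Y=ZX$, and we replace $XY^*$ by $Z^*$. Both reduce the number of blocks.

If there is no such pair, then in every run of consecutive blocks the starred ones come first. Every value of $\Gamma$ is then already in normal form. It equals $u$ in finitely many explicit cases, in each of which all blocks are empty except for at most one, whose value is a given letter.

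\emph{Step 2.} For a pattern $\Gamma$ and a formula $\chi$, we compute a condition saying that $\Gamma\Rightarrow\chi$ is derivable. We use recursion on the number of occurrences of connectives in $\Gamma$ and $\chi$, counting $1$, $\top$ and $\bot$. Every premise of every rule has fewer than the conclusion.

Take the disjunction over all possible last steps. The axioms are handled by Step 1, or are visible in the pattern. For a rule there are finitely many choices of principal formula, since blocks contain only atoms. For a splitting rule there are also finitely many choices of splitting point: it lies between two entries of the pattern or inside a block. In the latter case, choose the sort at that point and write $X=X'X''$ with new unknowns. Let the word $w$ be a further new unknown. The premises are again patterns. Take the conjunction of their conditions and of any equation just introduced, and quantify the new unknowns existentially.

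Applied to $\phi\Rightarrow\psi$, Step 2 yields a closed condition which is true exactly when the sequent is derivable.
\end{proof}

\section*{References}
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item N. Arkor and D. McDermott [2026], Presheaves and cocompletions in formal category theory, arXiv:2604.22370.
\item M. Bunge and J. Funk [1999], On a bicomma object condition for KZ-doctrines, \emph{J. Pure Appl. Algebra} 143.
\item W. Buszkowski [2007], On action logic: equational theories of action algebras, \emph{J. Logic Comput.} 17.
\item A. Carboni, S. Johnson, R. Street and D. Verity [1994], Modulated bicategories, \emph{J. Pure Appl. Algebra} 94.
\item A. Carboni, S. Kasangian and R. Walters [1987], An axiomatics for bicategories of modules, \emph{J. Pure Appl. Algebra} 45.
\item A. Carboni and R. Street [1986], Order ideals in categories, \emph{Pacific J. Math.} 124.
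\item A. Degtyarev, Yu. Matiyasevich and A. Voronkov [1996], Simultaneous rigid $E$-unification and related algorithmic problems, \emph{Proc. LICS 1996}.
\item V. Diekert, C. Guti\'errez and C. Hagenah [2005], The existential theory of equations with rational constraints in free groups is PSPACE-complete, \emph{Inform. and Comput.} 202.
\item I. Di Liberti and F. Loregian [2019], On the unicity of formal category theories, arXiv:1901.01594.
\item M. Escard\'o [1998], Properly injective spaces and function spaces, \emph{Topology Appl.} 89.
\item P. Freyd and A. Scedrov [1990], \emph{Categories, Allegories}, North-Holland.
\item S. Fujii and S. Lack [2024], The oplax limit of an enriched category, \emph{Theory Appl. Categ.} 40.
\item N. Galatos, P. Jipsen, T. Kowalski and H. Ono [2007], \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}, Elsevier.
\item H. Heymans and I. Stubbe [2009], On principally generated quantaloid-modules in general, and skew local homeomorphisms in particular, \emph{Ann. Pure Appl. Logic} 161.
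\item A. Kock [1995], Monads for which structures are adjoint to units, \emph{J. Pure Appl. Algebra} 104.
\item J. Lambek [1958], The mathematics of sentence structure, \emph{Amer. Math. Monthly} 65.
\item J. Lambek [1999], Type grammar revisited, \emph{Lecture Notes in Comput. Sci.} 1582.
\item J. Lambek and P. Scott [1986], \emph{Introduction to Higher Order Categorical Logic}, Cambridge University Press.
\item A. Laretto, F. Loregian and N. Veltri [2025], Doctrinal semantics of directed first-order logic, arXiv:2504.11225.
\item G. Makanin [1977], The problem of solvability of equations in a free semigroup, \emph{Mat. Sbornik} 103.
\item J. Marqu\`es and L. Reggio [2025], Poset-enriched pretoposes and compact ordered spaces, arXiv:2508.09944.
\item M. New and D. Licata [2023], A formal logic for formal category theory, \emph{Proc. FoSSaCS 2023}; arXiv:2210.08663.
\item M. Okada and K. Terui [1999], The finite model property for various fragments of intuitionistic linear logic, \emph{J. Symbolic Logic} 64.
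\item R. Par\'e [1974], Colimits in topoi, \emph{Bull. Amer. Math. Soc.} 80.
\item K. Schulz [1992], Makanin's algorithm for word equations: two improvements and a generalization, \emph{Lecture Notes in Comput. Sci.} 572.
\item R. Street and R. Walters [1978], Yoneda structures on 2-categories, \emph{J. Algebra} 50.
\item I. Stubbe [2005a], Categorical structures enriched in a quantaloid: categories, distributors and functors, \emph{Theory Appl. Categ.} 14.
\item I. Stubbe [2005b], Categorical structures enriched in a quantaloid: orders and ideals over a base quantaloid, \emph{Appl. Categ. Structures} 13.
\item I. Stubbe [2007], $\Q$-modules are $\Q$-suplattices, \emph{Theory Appl. Categ.} 19.
\item A. L. Ten\'orio, C. de Andrade Mendes and H. L. Mariano [2022], On sheaves on semicartesian quantales and their truth values, preprint; since published in \emph{J. Logic Comput.}
\item C. Walker [2018], Yoneda structures and KZ doctrines, \emph{J. Pure Appl. Algebra} 222.
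\item R. Wood [1982], Abstract proarrows I, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 23.
\end{list}
\endgroup

\end{document}
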